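\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\newtheorem{example}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
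\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\title[Semi-integral points on toric varieties]{Semi-integral points on toric varieties via lattice point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Shute and Streeter for geometric Campana and Darmon points of bounded log-anticanonical height on toric varieties, including the leading constant. The number field, the torus and the integral model are arbitrary. The harmonic and complex analysis of the original proof are replaced by a count of lattice points in a box.
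\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Campana points} are rational points which may meet a boundary divisor modulo a prime only with large multiplicity. For \emph{Darmon points}, the multiplicity must be divisible by a given integer. Both kinds are called \emph{semi-integral}. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA} extended Manin's conjecture to Campana points, and Chow, Loughran, Takloo-Bighash and Tanimoto \cite{CLTBT} corrected the leading constant. As in \cite{SS}, we call the resulting prediction the \emph{modified PSTVA conjecture}.

Rational points on toric varieties were counted by Batyrev and Tschinkel \cite{BT95,BT98} using harmonic analysis. For split tori over $\QQ$, Salberger \cite{Sal} found another approach through universal torsors. In that setting Pieropan and Schindler \cite{PS} counted Campana points, and further results are described in \cite{Bon,Moe}. Shute and Streeter \cite{SS} counted semi-integral points for all tori over all number fields. They follow Batyrev and Tschinkel, and so they need Poisson summation, bounds for Fourier transforms and Hecke $L$-functions which are uniform in the character, a continuation theorem for integrals in several complex variables, and a Tauberian theorem. We know of no other proof in this generality.

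For rational points on non-split toric varieties, two later proofs avoid the continuation theorem. Santens \cite{San} applies Poisson summation on universal torsors and takes iterated residues. The proof closest to ours is that of Takloo-Bighash, Tanimoto and Tschinkel \cite[\S\S3, 4, 7, 8]{TBTT}. They count points whose vector of heights lies in a translated box, by smoothing, separating one sum over ideals for each boundary divisor, and studying the twists by automorphic characters. They then integrate over the boxes. As they point out, their theorem does not give asymptotics under Campana conditions.

\subsection{Results}

Fix a number field $K$ and a $K$-torus $T$ of dimension $d\geq1$. Let $X$ be the smooth projective compactification of $T$ given by a Galois-invariant fan $\Sigma$, and let $D_1,\dots,D_r$ be the $K$-irreducible components of $X\setminus T$. For $\m\in\ZZ_{\geq1}^r$, put
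\[
D_\m=\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)D_i,\qquad L=\sum_{i=1}^r\frac1{m_i}D_i,\qquad b=\rank\Pic X.
\]
The class of $L$ is $-K_X-D_\m$. Let $H$ be the height attached to any continuous adelic metric on $L$, for instance the Batyrev--Tschinkel height used in \cite{SS}. Let $S$ be a finite set of places containing the archimedean ones, and let $\calX$ be a flat proper $\calO_S$-model of $X$. We give a new proof of the following result, which is \cite[Thm.~1.1]{SS}.

\begin{theorem}\label{thm:geom}
Let $\calN(B)$ be the number of $t\in T(K)$ with $H(t)\leq B$ which are geometric Campana points (respectively, geometric Darmon points) of $(X,D_\m)$ with respect to $\calX$. Then
\[
\calN(B)=(c+o(1))\,B(\log B)^{b-1}\qquad\text{as }B\to\infty,
\]
where $c$ is the constant \eqref{eq:c} predicted in \cite{CLTBT}. We have $c>0$ if and only if $T(K)$ contains at least one such point.
\end{theorem}

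The existence of a point is assumed tacitly in \cite{SS}, where the identity of $T$ is treated as semi-integral. It can fail for a general model (Example~\ref{ex:empty}). Our proof gives the other main results of \cite{SS} at the same time.

\begin{theorem}\label{thm:camp}
Suppose that $D_i$ is smooth whenever $m_i>1$. Then Theorem~\ref{thm:geom} also holds for ordinary Campana and Darmon points. In particular, $(X,D_\m)$ satisfies the modified PSTVA conjecture for the height $H$.
\end{theorem}

\begin{corollary}\label{cor:split}
The conclusions of Theorem~\ref{thm:camp} hold whenever $T$ is split.
\end{corollary}

\subsection{Method}

Let $K_i$ be the field of definition of a geometric component of $D_i$. The proof has three steps.
\begin{enumerate}
\item We count the ideals of $K_i$ which have a generator in a box (Lemma~\ref{lem:density}).
\item We show that the semi-integral points are parametrised by tuples of ideals, up to an absolutely summable correction (Lemma~\ref{lem:sieve}).
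\item We squeeze the sum over ideals between two integrals, and evaluate these by Fubini's theorem and dominated convergence (Proposition~\ref{prop:count}).
\end{enumerate}
None of the four analytic tools listed above is used. Compared with \cite{TBTT}, there are no twisted sums to estimate and no intermediate theorem on rational points in height boxes: we work with the condition $H\leq B$ throughout. Characters appear only when we identify the constant, and they are characters of a finite group. That last step uses Ono's Tamagawa number formula and class field theory, as it does in \cite{SS}.

Several ingredients are borrowed. The map to $T$ from a product of Weil restrictions is from \cite{BT95}. So is the first-order cancellation behind (ii), which was adapted to semi-integral points in \cite[\S5]{SS}. Its use as a convolution is a form of Salberger's M\"obius inversion, and parallels the separation of ideal sums in \cite[\S3]{TBTT}. Step (i) is classical (cf.\ \cite[Chs.~V, VI]{Lang}), and the squeezing in (iii) is the usual argument for well-rounded sets (cf.\ \cite{EM}). Our contribution is to run that argument on the class group of the Weil restrictions, where one bounded density function carries all the arithmetic that is needed.

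\subsection*{Plan}
Section~\ref{sec:semi} contains the definitions and the predicted constant. Section~\ref{sec:toric} describes the local conditions and states the results which we quote. Step (i) is carried out in Section~\ref{sec:ideals}, and steps (ii) and (iii) in Section~\ref{sec:count}. We combine them in Section~\ref{sec:proof}.

\subsection*{Conventions}
For a finite place $v$, we write $\calO_v$ for the valuation ring, $q_v$ for the order of the residue field and $T(\calO_v)$ for the maximal compact subgroup of $T(K_v)$. The absolute value $|\cdot|_v$ is the modulus of the local field. Haar measures on the $K_v$ give volume $1$ to $\A_K/K$ and to almost all $\calO_v$.

For a Galois lattice $P$, we write $L_v(P,s)$ for the local Artin factor, taken to be $1$ at archimedean places, and $L^*(P,1)$ for the leading coefficient of $\prod_vL_v(P,s)$ at $s=1$. A subscript $S$ on an $L$-function or zeta function means that the factors above $S$ are omitted.

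\section{Semi-integral points}\label{sec:semi}

Let $K'/K$ be a finite extension, $w$ a place of $K'$ not above $S$, and $Z\subset X_{K'}$ a boundary divisor. Take the closure of $Z$ in the base change of $\calX$ to the $S$-integers of $K'$. A point $t\in T(K'_w)$ extends to an $\calO_w$-point of $\calX$, along which the ideal of this closure pulls back to a power of the maximal ideal. The exponent is the \emph{intersection multiplicity} $n_w(Z,t)$.

\begin{mydef}[{\cite[\S2]{SS}}]
Put $A_i=\{0\}\cup\ZZ_{\geq m_i}$ in the Campana case and $A_i=m_i\ZZ_{\geq0}$ in the Darmon case. For $v\notin S$, a point $t\in T(K_v)$ is
\begin{enumerate}
\item a \emph{Campana} or \emph{Darmon point} if $n_v(D_i,t)\in A_i$ for all $i$;
\item a \emph{geometric Campana} or \emph{Darmon point} if $n_w(Z,t)\in A_i$ for all $i$, all geometric components $Z$ of $D_i$ and all places $w\mid v$ of the field of definition of $Z$.
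\end{enumerate}
A point of $T(K)$ has one of these properties if it has it at every $v\notin S$.
\end{mydef}

We prove Theorems~\ref{thm:geom} and~\ref{thm:camp} together. Let $\delta_v\colon T(K_v)\to\{0,1\}$ be the indicator function of the local condition in question, with $\delta_v=1$ for $v\in S$.

\begin{example}\label{ex:empty}
The conic $x^2+y^2=9z^2$ in $\PP^2_\ZZ$ is a model of $\PP^1_\QQ$. Take $D_1,D_2=[\pm3:0:1]$ and $\m=(2,2)$. Every $\ZZ_3$-point has the form $[3x':3y':1]$ with $x',y'\in\ZZ_3$. Its two multiplicities are $1+\min(\ord_3(x'\mp1),\ord_3y')$, and one of these equals $1$. So this model has no semi-integral points.
\end{example}

\subsection{The leading constant}

Let $m$ be the least common multiple of the $m_i$, and let $\mathsf s$ be the canonical section of $\calO(mL)$. The local heights on $T(K_v)$ are $H_v=\|\mathsf s\|_v^{-1/m}$, and $H=\prod_vH_v$. Fix a non-zero invariant $d$-form $\omega$ on $T$, with associated Haar measures $|\omega|_v$. Since $\omega$ has divisor $-\sum_iD_i$, the local Tamagawa measure of $(X,D_\m)$ is $H_v^{-1}|\omega|_v$. For a character $\chi=(\chi_v)_v$ of $T(\A_K)$, put
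\[
\tau_v(\chi)=\int_{T(K_v)}\frac{\delta_v\chi_v}{H_v}\,|\omega|_v,\qquad
\tau(\chi)=L^*(\Pic\overline X,1)\prod_v\frac{\tau_v(\chi)}{L_v(\Pic\overline X,1)}.
\]

Let $\Br_eT\cong\Br_1T/\Br K$ be the group of algebraic Brauer classes which vanish at $1\in T(K)$. Let $\Br_e(X,D_\m)$ be the subgroup of classes whose residue along each $D_i$ is killed by $m_i$. For $\calA\in\Br_eT$, put $\chi_{\calA,v}(t)=\exp(2\pi\sqrt{-1}\,\inv_v\calA(t))$. The constant of \cite[Conj.~8.3]{CLTBT} is
\begin{equation}\label{eq:c}
c=\frac{\alpha}{(b-1)!}\sum_{\calA\in\Br_e(X,D_\m)}\tau(\chi_\calA),\qquad
\alpha=\frac1{m_1\cdots m_r}\int_{\Eff(X)^\vee}e^{-\langle L,\xi\rangle}\,d\xi,
\end{equation}
where $d\xi$ gives covolume $1$ to the lattice dual to $\Pic X$. We shall see that only finitely many terms are non-zero, and that their Euler products converge absolutely.

\begin{note}
Restrict the sum to a finite subgroup $\mathscr B$ and the products to a finite set of places $S'$. By orthogonality, the sum becomes $|\mathscr B|$ times the Tamagawa measure of the set of semi-integral points of $\prod_{v\in S'}T(K_v)$ orthogonal to $\mathscr B$. Taking the limit over $S'$ and then over $\mathscr B$ gives the form of the conjecture stated in \cite[\S2.2]{SS}.
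\end{note}

\begin{example}
On the standard model of $\PP^1_\QQ$, the Darmon points in $T(\QQ)$ are the $\pm x^{m_1}/y^{m_2}$ with $x,y\geq1$ coprime. The standard height is $\max(x^{m_1},y^{m_2})^{1/m_1+1/m_2}$, so $\calN(B)\sim2B/\zeta(2)$. In \eqref{eq:c} only $\calA=0$ contributes, with $\tau(1)=2(m_1+m_2)/\zeta(2)$ and $\alpha=1/(m_1+m_2)$. Note that $\alpha$ depends on $\m$.
\end{example}

\section{Toric varieties}\label{sec:toric}

\subsection{Fans}

Let $E$ be the splitting field of $T$, let $G=\Gal(E/K)$, and let $M$ and $N$ be the character and cocharacter lattices of $T_E$. Let $\Sigma(1)\subset N$ be the set of primitive generators of the rays of $\Sigma$. Its elements $e$ index the geometric boundary components $D_e$, and its $G$-orbits $\Sigma_1,\dots,\Sigma_r$ index the $D_i$. Choose $e_i\in\Sigma_i$, and let $K_i\subset E$ be the fixed field of its stabiliser. We obtain homomorphisms
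\[
\pi_i\colon R_{K_i/K}\Gm\to T,\qquad a\mapsto N_{K_i/K}(e_i(a)).
\]
We use the following standard facts \cite[\S1]{BT95}. The group $\Pic\overline X$ is torsion-free, the cone $\Eff(X)$ is generated by the $D_i$, and the map $\psi\mapsto(\langle\psi,e\rangle)_e$ gives exact sequences
\begin{gather}
0\to M\to\ZZ^{\Sigma(1)}\to\Pic\overline X\to0,\label{eq:geompic}\\
0\to M^G\to\ZZ^r\to\Pic X\to H^1(G,M)\to0.\label{eq:pic}
\end{gather}
We put $h=|H^1(G,M)|$.

The fan is complete and regular. So each $n\in N$ is uniquely a sum $\sum_e\lambda_e(n)e$ with $\lambda_e(n)\in\ZZ_{\geq0}$ in which the $e$ that occur span a cone of $\Sigma$. Define
\[
\varphi(n)=\sum_{i=1}^r\sum_{e\in\Sigma_i}\frac{\lambda_e(n)}{m_i},\qquad
\calM=\{n\in N:\lambda_e(n)\in A_i\text{ for all }i\text{ and all }e\in\Sigma_i\}.
\]
Then $\varphi$ takes values in $\frac1m\ZZ$, and $\varphi(n)\gg\|n\|$. In both the Campana and Darmon cases,
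\begin{equation}\label{eq:min}
\{n\in\calM:\varphi(n)\leq1\}=\{0\}\cup\{m_ie:1\leq i\leq r,\ e\in\Sigma_i\}.
\end{equation}
This is the only property of $\calM$ that we need.

\subsection{Degree maps and heights}

For each finite place $v$ unramified in $E$, fix a place $\tilde v\mid v$ of $E$, with decomposition group $G_v$. Define $\deg_v\colon T(K_v)\to N^{G_v}$ by $\langle\psi,\deg_vt\rangle=\ord_{\tilde v}\psi(t)$ for $\psi\in M$.

\begin{lemma}\label{lem:good}
For almost all $v$, the map $\deg_v$ identifies $T(K_v)/T(\calO_v)$ with $N^{G_v}$, and
\[
H_v(t)=q_v^{\varphi(\deg_vt)},\qquad\delta_v(t)=\mathbf 1_\calM(\deg_vt).
\]
\end{lemma}

\begin{proof}
The first claim holds because $T(K_v)=\Hom_{G_v}(M,E_{\tilde v}^*)$ and $E_{\tilde v}^*\cong\calO_{\tilde v}^*\times\ZZ$ as a $G_v$-module. For almost all $v$, the metric is the model metric and $\calX_{\calO_{\tilde v}}$ is the toric scheme of $\Sigma$. Choose a maximal cone containing $n=\deg_vt$, and let $(\psi_e)$ be the basis of $M$ dual to its generators. Then $t$ is an integral point of the affine space with coordinates $\psi_e$, whose boundary divisors are the coordinate hyperplanes. Hence
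\[
n_{\tilde v}(D_e,t)=\lambda_e(n)\quad\text{for all }e\in\Sigma(1),\qquad n_v(D_i,t)=\sum_{e\in\Sigma_i}\lambda_e(n).
\]
This gives the formula for $H_v$. Every pair $(D_e,w)$ with $w\mid v$ is conjugate to one with $\tilde v\mid w$, and unramified extensions preserve multiplicities. This gives $\delta_v$ in the geometric case. If $D_i$ is smooth, its geometric components are disjoint, so at most one term of the last sum is non-zero. This gives $\delta_v$ in the case of Theorem~\ref{thm:camp}.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $v$ be any place.
\begin{enumerate}
\item The function $H_v^{-1}$ is bounded and integrable on $T(K_v)$, and the sets $\{H_v\leq Y\}$ are compact.
\item Given $\eps>0$, every $g\in T(K_v)$ close enough to $1$ satisfies
\[
\delta_v(gt)=\delta_v(t),\qquad|\log H_v(gt)-\log H_v(t)|\leq\eps\qquad\text{for all }t\in T(K_v).
\]
\end{enumerate}
\end{lemma}

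\begin{proof}
(i) The function $\|\mathsf s\|_v$ is bounded since $X(K_v)$ is compact. For $\psi\in M$, the section $\psi\mathsf s^j$ is regular on $X_E$ for large $j$, so $|\psi(t)|\ll H_v(t)^{jm}$ for the same reason. Thus the proper homomorphism $T(K_v)\to N_\RR$, $t\mapsto(\psi\mapsto\log|\psi(t)|)$, maps $\{H_v\leq Y\}$ into a ball of radius $O(\log Y)$ for $Y\geq2$. This set is therefore compact, with Haar measure $O((\log Y)^d)$. Integrability follows.

(ii) Let $F$ be a finite extension of $K_v$ and $Z$ a boundary divisor on $X_F$. Call $\phi\colon T(F)\to\RR$ a \emph{Weil function} for $Z$ if $\phi+\log|f|$ extends continuously to the points of $X(F)$ at which $f$ is a local equation of $Z$. As $Z$ is $T$-invariant, $\phi(gt)-\phi(t)$ then extends continuously to $T(F)\times X(F)$. It vanishes for $g=1$, so by compactness it tends to $0$ uniformly in $t$ as $g\to1$.

This applies to $m\log H_v$. It also applies to $n_w(Z,\cdot)\log q_w$. Indeed, on the integral points of an affine chart of the model, this function is $-\log\max_j|f_j|_w$, where the $f_j$ generate the ideal of the closure of $Z$; and on the generic fibre the $f_j/f$ are regular with no common zero. Since $n_w(Z,\cdot)$ takes integer values, it is invariant under all $g$ near $1$. Hence so is $\delta_v$.
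\end{proof}

\subsection{Arithmetic of tori}

Put $W=\Hom(M^G,\RR)$, with the Lebesgue measure for which $\Hom(M^G,\ZZ)$ has covolume $1$. Define $\ell_T\colon T(\A_K)/T(K)\to W$ by $\ell_T(t)(\psi)=\sum_v\log|\psi(t_v)|_v$. Let $\Sh(T)$ be the Tate--Shafarevich group of $T$. We quote two results.

\begin{proposition}[Ono \cite{Ono61,Ono63}]\label{prop:ono}
\leavevmode
\begin{enumerate}
\item The torus $T$ has finite class number, and $\ell_T$ is surjective with compact kernel.
\item For almost all $v$, the $|\omega|_v$-volume of $T(\calO_v)$ is $L_v(M,1)^{-1}$. The measure on $T(\A_K)/T(K)$ induced by $L^*(M,1)^{-1}\prod_vL_v(M,1)|\omega|_v$ pushes forward under $\ell_T$ to $h/|\Sh(T)|$ times Lebesgue measure.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[\S4, in particular Lem.~4.7]{Lou}}]\label{prop:br}
The map $\calA\mapsto\chi_\calA$ is a homomorphism from $\Br_eT$ onto the group of finite order characters of $T(\A_K)/T(K)$, and its kernel has order $|\Sh(T)|$. The residue of $\calA$ along $D_i$ lies in $H^1(K_i,\QQ/\ZZ)$. Up to sign, it corresponds under class field theory to the Hecke character $\chi_\calA\circ\pi_i$.
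\end{proposition}

Proposition~\ref{prop:ono}(ii) and Proposition~\ref{prop:br} serve only to match our constant with \eqref{eq:c}.

\section{Ideals}\label{sec:ideals}

\subsection{Class groups}

The model plays no further role, so we now enlarge $S$ \emph{without changing the functions $\delta_v$}. Write $K_S=\prod_{v\in S}K_v$ and $\bK^S=\prod_{v\notin S}T(\calO_v)$, and let $R_i$ be the ring of $S$-integers of $K_i$. We take $S$ so large that the statements made above for almost all $v$ hold for $v\notin S$, that each $R_i$ is principal, and that $T(\A_K)=T(K)T(K_S)\bK^S$. Any larger finite set would do equally well.

Let $T(\calO_S)=T(K)\cap T(K_S)\bK^S$, a discrete subgroup of $T(K_S)$, and put
\[
C_T=T(K_S)/T(\calO_S)\cong T(\A_K)/T(K)\bK^S,\qquad
J=T(K)/T(\calO_S)\cong\bigoplus_{v\notin S}N^{G_v}.
\]
The second isomorphism is given by the degree maps. Note that $J$ is a subgroup of $C_T$. Next put
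\[
Q=\prod_{i=1}^rR_{K_i/K}\Gm,\qquad R=\prod_{i=1}^rR_i,\qquad C=Q(K_S)/R^*.
\]
For $z=(z_i)\in C$, let $|z_i|$ be the product of the absolute values of $z_i$ at the places of $K_i$ above $S$. Write $|z|=\prod_i|z_i|$ and $\ell(z)=(\log|z_i|)_i$. By the $S$-unit theorem, $\ell\colon C\to\RR^r$ is surjective with compact kernel. Let $I$ be the set of $r$-tuples of non-zero ideals of the $R_i$. Taking generators identifies $I$ with a subset of $C$, and $|\fa|$ is then the norm of $\fa\in I$.

The weights enter through the homomorphism
\[
\pi\colon Q\to T,\qquad(a_i)_i\mapsto\prod_i\pi_i(a_i)^{m_i}.
\]
It induces $\pi\colon C\to C_T$. For $\psi\in M^G$ we have $\psi(\pi_i(a))=N_{K_i/K}(a)^{\langle\psi,e_i\rangle}$. Hence $\ell_T\circ\pi=\Lambda\circ\ell$, where
\[
\Lambda\colon\RR^r\to W,\qquad\Lambda(x)(\psi)=\sum_im_ix_i\langle\psi,e_i\rangle.
\]
This map is surjective by \eqref{eq:pic}. Let $V=\ker\Lambda$, with the measure determined by the Lebesgue measures on $\RR^r$ and $W$. Write $\sigma(x)=x_1+\dots+x_r$.

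\begin{lemma}\label{lem:pi}
\leavevmode
\begin{enumerate}
\item The map $\pi\colon C\to C_T$ is open, and $\Delta=C_T/\pi(C)$ is finite.
\item The map $\ell$ sends the kernel of $\pi\colon C\to C_T$ onto $V$.
\item The space $V$ has dimension $b$ and contains a vector with positive coordinates. Moreover, $\int_{V\cap\RR_{\geq0}^r}e^{-\sigma(x)}dx=h\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rays span $N_\RR$, so $Q\to T$ is surjective, hence smooth, hence open on local points. Thus $\Delta$ is discrete. As $\Lambda$ is surjective, $\Delta$ is a quotient of the compact group $\ker\ell_T$.

(ii) Given $x\in V$, let $z_i$ be $\exp(x_i/[K_i:\QQ])$ at the archimedean places and $1$ at the others. Then $\ell(z)=x$. Let $\psi\in M$ have $G$-average $\bar\psi\in M^G\otimes\QQ$. At each archimedean place, $\psi(\pi(z))=\exp(\Lambda(x)(\bar\psi)/[K:\QQ])=1$. So $\pi(z)=1$.

(iii) The vector $-\sum_ee$ lies in a cone of $\Sigma$, which gives a linear relation among the $e\in\Sigma(1)$ with all coefficients positive. Restricting it to $M^G$ gives a positive vector in $V$. By \eqref{eq:pic}, the map $\xi\mapsto(\langle D_i,\xi\rangle/m_i)_i$ is an isomorphism $(\Pic X)^\vee_\RR\to V$. It takes $\Eff(X)^\vee$ to $V\cap\RR^r_{\geq0}$ and $\langle L,\cdot\rangle$ to $\sigma$. Since $\ZZ^r/M^G$ is torsion-free of index $h$ in $\Pic X$, we have $dx=h(m_1\cdots m_r)^{-1}d\xi$.
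\end{proof}

We give $C$, $C_T$ and $\ker\pi\subset C$ the Haar measures which push forward to our measures on $\RR^r$, $W$ and $V$. We translate the last of these to the fibres of $\pi$. For a Borel function $f\geq0$ on $C$, we then have
\begin{equation}\label{eq:fubini}
\int_Cf(z)\,dz=|\Delta|\int_{\pi(C)}\Big(\int_{\pi^{-1}(y)}f\Big)\,dy.
\end{equation}
Indeed, this holds up to a constant factor by uniqueness of Haar measure. The factor is $1$ because both sides equal $\int_{\RR^r}f_0$ when $f=f_0\circ\ell$. We write $dt$ for the Haar measure on $T(K_S)$ which agrees locally with $dy$.

\subsection{The density of ideals}

Let $U\subset Q(K_S)$ be the box defined by $|g_{i,w}-1|_w\leq\eta$ for all $i$ and all places $w$ of $K_i$ above $S$. We take $0<\eta<1$ so small that $U$ injects into $C$ and $\ell(U)\subset[-1,1]^r$. Define
\[
\mu=\int_U|g|\,dg,\qquad\rho(z)=\frac{\#(I\cap zU)}{\mu|z|},\qquad\kappa=\prod_{i=1}^r\Res_{s=1}\zeta_{K_i,S}(s).
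\]
Interchanging sum and integral gives, for any Borel function $f\geq0$ on $C$,
\begin{equation}\label{eq:average}
\int_Cf(z)\rho(z)|z|\,dz=\frac1\mu\sum_{\fa\in I}\int_Uf(\fa g^{-1})\,dg.
\end{equation}

\begin{lemma}\label{lem:density}
The function $\rho$ is bounded. It vanishes if some coordinate of $\ell(z)$ is less than $-1$, and it tends to $\kappa$ as $\min_i|z_i|\to\infty$.
\end{lemma}

\begin{proof}
Everything is a product over $i$, so we may work with a single field $K_i$, say of degree $k$ over $\QQ$. The vanishing holds because ideals have norm at least $1$.

Suppose that $\log|z|\geq-1$. Since $\ker\ell$ is compact, $z$ has a representative whose finite components have size $\asymp1$ and whose archimedean components have Euclidean size $\asymp|z|^{1/k}$. Now $\#(I\cap zU)$ is the number of $a\in R_i$ with $|a-z_w|_w\leq\eta|z_w|_w$ for all $w$ above $S$. By the Chinese remainder theorem, the conditions at the finite places define a coset of a fractional ideal of $K_i$. Only finitely many such lattices occur, and the covolume is a constant multiple of $\prod_{w\nmid\infty}|z_w|_w^{-1}$. The archimedean conditions define a product of intervals and discs with radii $\asymp|z|^{1/k}$, whose volume is a constant multiple of $\prod_{w\mid\infty}|z_w|_w$. The number of points is the volume divided by the covolume, up to $O(|z|^{1-1/k})$. Therefore
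\[
\rho(z)=\kappa'+O(|z|^{-1/k})
\]
for some constant $\kappa'$. To find it, take $f(z)=(s-1)|z|^{-s}$ in \eqref{eq:average} and let $s\to1^+$. The left side tends to $\kappa'$ and the right side to $\Res_{s=1}\zeta_{K_i,S}(s)$.
\end{proof}

\section{Counting}\label{sec:count}

Write $H_S$ and $\delta_S$ for the products of the $H_v$ and the $\delta_v$ over $v\in S$. Write $H^S$ and $\delta^S$ for the products over $v\notin S$; by Lemma~\ref{lem:good}, these are functions on $J$. For $y\in C_T$ and $Y>0$, put
\[
\Phi(y,Y)=\#\{t\in T(K_S):t\text{ has class }y,\ \delta_S(t)=1,\ H_S(t)\leq Y\}.
\]
By Lemma~\ref{lem:bad}(i), this is finite, and it vanishes for all $y$ once $Y$ is small enough. Sorting rational points by their class in $J$ gives
\begin{equation}\label{eq:sort}
\calN(B)=\sum_{y\in J}\delta^S(y)\,\Phi\big(y,B/H^S(y)\big).
\end{equation}
We shall compare this with the sums over ideals
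\[
\calN_y(B)=\sum_{\fa\in I}\Phi\big(y\pi(\fa),B/|\fa|\big),\qquad y\in J.
\]

\subsection{Reduction to ideals}

Consider formal Dirichlet series $\sum_{y,k}a(y,k)[y]k^{-s}$ with coefficients in the group ring $\ZZ[J]$, where $k$ runs over the positive $m$th roots of positive integers. The norm $\sum_{y,k}|a(y,k)|/k$ is submultiplicative. Put
\[
\calZ=\sum_{y\in J}\delta^S(y)[y]H^S(y)^{-s},\qquad\calZ_0=\sum_{\fa\in I}[\pi(\fa)]\,|\fa|^{-s}.
\]
For $v\notin S$, we view $N^{G_v}$ as a summand of $J$, let $\fp$ run over the primes of $R$, and put
\begin{equation}\label{eq:Ev}
\calE_v=\Big(\sum_{n\in\calM\cap N^{G_v}}[n]\,q_v^{-\varphi(n)s}\Big)\prod_{\fp\mid v}\big(1-[\pi(\fp)]\,|\fp|^{-s}\big).
\end{equation}

\begin{lemma}\label{lem:sieve}
We have $\|\calE_v-1\|\ll q_v^{-1-1/m}$. Hence the product $\calE=\prod_{v\notin S}\calE_v$ converges in norm. If $\calE=\sum a(y,k)[y]k^{-s}$, then
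\[
\calN(B)=\sum_{y,k}a(y,k)\,\calN_y(B/k),\qquad\sum_{y,k}\frac{|a(y,k)|}k<\infty.
\]
\end{lemma}

\begin{proof}
For $a\in K_i^*$ we have $\deg_v\pi_i(a)=\sum_\gamma\ord_{\tilde v}(\gamma a)\,\gamma e_i$, where $\gamma$ runs over $G/\Gal(E/K_i)$. So the primes $\fp\mid v$ of $R_i$ correspond to the $G_v$-orbits $O\subset\Sigma_i$ in such a way that $|\fp|=q_v^{\#O}$ and $\pi(\fp)=m_i\sum_{e\in O}e\in N^{G_v}$. Put
\[
P_v=\sum_{i=1}^r\sum_{e\in\Sigma_i\cap N^{G_v}}[m_ie]\,q_v^{-s},\qquad\text{so that}\quad\|P_v\|\ll q_v^{-1}.
\]
The product over $\fp$ in \eqref{eq:Ev} is then $1-P_v$, up to an error of norm $O(q_v^{-2})$. By \eqref{eq:min}, the sum over $n$ is $1+P_v$, up to an error of norm at most
\[
\sum_{\varphi(n)\geq1+1/m}q_v^{-\varphi(n)}\leq(q_v/2)^{-1-1/m}\sum_{n\in N}2^{-\varphi(n)}\ll q_v^{-1-1/m}.
\]
Multiplying the two gives the estimate.

Comparing Euler factors, using Lemma~\ref{lem:good} and unique factorisation of ideals, we find that $\calZ=\calE\calZ_0$. Apply the linear map $[y]k^{-s}\mapsto\Phi(y,B/k)$, which kills all but finitely many terms. By \eqref{eq:sort}, the result is the formula for $\calN(B)$.
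\end{proof}

\subsection{The sum over ideals}

Let $T_y\subset T(K_S)$ be the preimage of the open coset $y\pi(C)\subset C_T$, and put
\begin{equation}\label{eq:cy}
\theta=\frac{h\alpha}{(b-1)!},\qquad c(y)=\kappa\theta\,|\Delta|\int_{T_y}\frac{\delta_S(t)}{H_S(t)}\,dt.
\end{equation}

\begin{proposition}\label{prop:count}
We have $\calN_y(B)\ll B(\log(2+B))^{b-1}$ uniformly in $y\in J$ and $B>0$. For each fixed $y$, we have $\calN_y(B)=(c(y)+o(1))B(\log B)^{b-1}$ as $B\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to an integral.} Let $\eps>0$. By Lemma~\ref{lem:bad}(ii), we may choose the box $U$ so that, for $g\in U$, translation by $\pi(g)$ preserves $\delta_S$ and changes $\log H_S$ by at most $\eps$, and $e^{-\eps}\leq|g|\leq e^{\eps}$. The function $f_B(z)=\Phi(y\pi(z),B/|z|)$ on $C$ then satisfies
\[
f_{e^{-2\eps}B}(\fa g^{-1})\leq f_B(\fa)\leq f_{e^{2\eps}B}(\fa g^{-1})\qquad(\fa\in I,\ g\in U).
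\]
Integrate over $g$ and sum over $\fa$. With $\widetilde\calN_y(B)=\int_Cf_B(z)\rho(z)|z|\,dz$, identity \eqref{eq:average} gives
\[
e^{-\eps}\widetilde\calN_y(e^{-2\eps}B)\leq\calN_y(B)\leq e^{\eps}\widetilde\calN_y(e^{2\eps}B).
\]
Since $c(y)$ does not depend on $U$, it suffices to prove both claims for $\widetilde\calN_y$ with $U$ fixed. We then take $\eps=1$ for the bound and let $\eps\to0$ for the asymptotic. By \eqref{eq:fubini} and the definition of $\Phi$,
\begin{equation}\label{eq:unfold}
\widetilde\calN_y(B)=|\Delta|\int_{T_y}\delta_S(t)\,F\Big(y^{-1}t,\frac B{H_S(t)}\Big)\,dt,
\end{equation}
where, for $y'\in\pi(C)$,
\[
F(y',Y)=\int_{\{z\in\pi^{-1}(y')\,:\,|z|\leq Y\}}\rho(z)|z|.
\]

\emph{Step 2: the integral over a fibre.} By Lemma~\ref{lem:pi}(iii), there is $x^0\in V$ with positive coordinates and $\sigma(x^0)=1$. Put $V_0=V\cap\ker\sigma$. Write the points of $V$ as $ux^0+x'$ with $u\in\RR$ and $x'\in V_0$, and normalise $dx'$ so that the measure on $V$ is $du\,dx'$. (If $b=1$, then $dx'$ is a point mass.) In these coordinates, the integral in Lemma~\ref{lem:pi}(iii) is $(b-1)!$ times the volume of the polytope
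\[
\Pi=\{x'\in V_0:x^0+x'\in\RR^r_{\geq0}\}.
\]
So $\Pi$ has volume $\theta$, and $\theta>0$.

By Lemma~\ref{lem:pi}(ii), the map $\ell$ pushes the measure on $\pi^{-1}(y')$ forward to the measure on a translate $x^1+V$, where we may take $\sigma(x^1)=0$. For $x\in x^1+V$, let $\bar\rho(x)$ be the mean of $\rho$ on the compact coset $\pi^{-1}(y')\cap\ell^{-1}(x)$. Then
\[
F(y',Y)=\int_{-\infty}^{\log Y}e^uj(u)\,du,\qquad j(u)=\int_{V_0}\bar\rho(x^1+ux^0+x')\,dx'.
\]
By Lemma~\ref{lem:density}, $\bar\rho$ is bounded independently of $y'$, and on the hyperplane $\sigma=u$ it is supported in the simplex where all $x_i\geq-1$. This simplex is empty for $u<-r$, and otherwise has diameter $O(u+r)$. Hence $j(u)=0$ for $u<-r$, and otherwise $j(u)\ll(1+u+r)^{b-1}$ uniformly in $y'$.

Now fix $y'$. For $u\geq1$, rescaling gives
\[
u^{1-b}j(u)=\int_{V_0}\bar\rho\big(x^1+u(x^0+x')\big)\,dx'.
\]
The integrand is bounded and supported in a bounded set independent of $u$. As $u\to\infty$, by Lemma~\ref{lem:density}, it tends to $\kappa$ if all coordinates of $x^0+x'$ are positive, and to $0$ if one is negative. The remaining $x'$ lie in finitely many affine subspaces of $V_0$ which miss the origin, so they form a null set. Thus $j(u)\sim\kappa\theta u^{b-1}$. Integrating over $u$, we obtain
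\[
F(y',Y)\ll Y(\log(2+Y))^{b-1},\qquad F(y',Y)\sim\kappa\theta\,Y(\log Y)^{b-1}.
\]
The first holds uniformly in $y'$ and $Y>0$, and the second for fixed $y'$ as $Y\to\infty$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:bad}(i), $H_S^{-1}$ is bounded and integrable. The integrand in \eqref{eq:unfold} is therefore $O(H_S(t)^{-1}B(\log(2+B))^{b-1})$, uniformly in $y$. This proves the bound for $\widetilde\calN_y$, and dominated convergence gives the asymptotic.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:geom} and~\ref{thm:camp}]
\emph{The asymptotic.} By Proposition~\ref{prop:count}, we have $\calN_y(B/k)\ll k^{-1}B(\log B)^{b-1}$ uniformly in $y$, $k\geq1$ and $B\geq2$. Dominated convergence in Lemma~\ref{lem:sieve} gives
\[
\lim_{B\to\infty}\frac{\calN(B)}{B(\log B)^{b-1}}=c',\qquad\text{where}\quad c'=\sum_{y,k}\frac{a(y,k)}k\,c(y).
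\]

\emph{Positivity.} The number $c(y)\geq0$ depends only on the class of $y$ in $\Delta$. Consider the continuous ring homomorphism $[y]k^{-s}\mapsto k^{-1}[y\bmod\pi(C)]$ from the series of finite norm to $\RR[\Delta]$. If $\sum_{y\in\Delta}p(y)[y]$ is the image of $\calE$, then $c'=\sum_{y\in\Delta}p(y)c(y)$. The image of $\calE_v$ is
\begin{equation}\label{eq:image}
\prod_{\fp\mid v}\big(1-|\fp|^{-1}\big)\sum_{n\in\calM\cap N^{G_v}}q_v^{-\varphi(n)}[n].
\end{equation}
Its coefficients are non-negative. The coefficient of the identity is positive, and it is $1+O(q_v^{-1-1/m})$ by Lemma~\ref{lem:sieve}. Hence $p\geq0$ and $p(1)>0$.

Suppose that $t_0\in T(K)$ is semi-integral. The limit $c'$ does not depend on how far we enlarged $S$, so we may assume that $t_0\in T(\calO_S)$. Then $t_0$ lies in the open set $T_1$, and $\delta_S=1$ near $t_0$. So $c(1)>0$, and therefore $c'>0$. If there is no such $t_0$, then $\calN(B)=0$ and $c'=0$.

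\emph{The constant.} It remains to show that $c'=c$. The $R_i$ are principal, so $Q(\A_K)=Q(K)Q(K_S)\prod_{v\notin S}Q(\calO_v)$. The characters of $\Delta$ are therefore exactly the characters $\chi$ of $T(\A_K)/T(K)$ which are trivial on $\bK^S$ and on $\pi(Q(\A_K))$. Orthogonality on $\Delta$, applied to \eqref{eq:cy}, gives
\[
c'=\kappa\theta\sum_{\chi\in\Delta^\wedge}\Big(\sum_{y\in\Delta}p(y)\chi(y)^{-1}\Big)\int_{T(K_S)}\frac{\delta_S(t)\chi(t)}{H_S(t)}\,dt.
\]
Since $\chi$ is trivial on $T(K)$, we have $\chi(y)^{-1}=\prod_{v\notin S}\chi_v(y)$ for $y\in J\subset C_T$. So by \eqref{eq:image}, the inner sum is the absolutely convergent product over $v\notin S$ of the numbers
\[
\prod_{\fp\mid v}\big(1-|\fp|^{-1}\big)\sum_{n\in\calM\cap N^{G_v}}\frac{\chi_v(n)}{q_v^{\varphi(n)}}
=\frac{L_v(M,1)\,\tau_v(\chi)}{L_v(\ZZ^{\Sigma(1)},1)}
=\frac{\tau_v(\chi)}{L_v(\Pic\overline X,1)}.
\]
Here we used Lemma~\ref{lem:good}, the volume of $T(\calO_v)$ and \eqref{eq:geompic}. Next, \eqref{eq:geompic} and Proposition~\ref{prop:ono}(ii) give
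\[
\kappa=L_S^*(M,1)\,L_S^*(\Pic\overline X,1),\qquad\prod_{v\in S}|\omega|_v=\frac{h\,L_S^*(M,1)}{|\Sh(T)|}\,dt.
\]
As $\theta=h\alpha/(b-1)!$, the factors $h$ and $L_S^*(M,1)$ cancel, leaving
\[
c'=\frac{\alpha}{(b-1)!}\,|\Sh(T)|\sum_{\chi\in\Delta^\wedge}\tau(\chi).
\]

By Proposition~\ref{prop:br}, a class $\calA\in\Br_eT$ lies in $\Br_e(X,D_\m)$ if and only if $\chi_\calA\circ\pi=1$. For such a class, either $\chi_\calA\in\Delta^\wedge$, or $\chi_\calA$ is non-trivial on $T(\calO_v)$ for some $v\notin S$. In the second case $\tau_v(\chi_\calA)=0$, because $\delta_v$ and $H_v$ are $T(\calO_v)$-invariant. Finally, each $\chi\in\Delta^\wedge$ has finite order, so it arises from exactly $|\Sh(T)|$ classes. Comparing with \eqref{eq:c}, we conclude that $c'=c$.

The modified PSTVA conjecture assumes that the Campana points are not thin, in which case one of them lies in $T(K)$. So the last assertion of Theorem~\ref{thm:camp} holds, with the points on the boundary as the exceptional set.
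\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
If $T$ is split, each $D_i$ is a coordinate hyperplane in every toric chart $\A^d$ that it meets. It is therefore smooth, and Theorem~\ref{thm:camp} applies.
\end{proof}

\end{document}
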